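\documentclass[10pt,notitlepage]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{theorem}

\begin{document}

\title{Jets of singular foliations and the Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 14F10, 13N15, 37F75.}

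\begin{abstract}
We give a short proof of Esteves' theorem that an integrable
derivation has a flat extended connection, by writing one down
as an exponential. The proof holds for an arbitrary sheaf of
modules, and leads quickly to the sheaves of jets of a singular
foliation.
\end{abstract}

\maketitle

\section{Introduction}

Consider a foliation of a complex manifold $X$, possibly with
singularities. Differentiation along its leaves is a derivation
$D\colon\cO_X\to\cF$, where $\cF$ plays the role of the sheaf of
1-forms on the leaves. At a regular point, a function also has a
Taylor series along the leaf, and these series are the sections
of a sheaf of jets. At a singular point there are no coordinates
on the leaf in which to expand.

Esteves \cite{E} showed how to construct the jets nonetheless.
His setting is any derivation $D$ from a sheaf of $\QQ$-algebras
to a sheaf of modules $\cF$, locally free or not. The Frobenius
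condition becomes the existence of a \emph{flat $D$-connection}:
a map $\gamma\colon\cF\to\cF\otimes\cF$ that obeys the Leibniz
rule and sends each $Da$ to a symmetric tensor. His main theorem
\cite[Thm.~4.1]{E} prolongs such a $\gamma$ to a \emph{flat
extended $D$-connection} $T=(T_0,T_1,\dots)$ with $T_1=\gamma$.
It implies that the various local Taylor expansions differ only
by changes of variables, which is what one needs to patch them.

The proof in \cite{E} finds the $T_n$ one at a time. It carries
an auxiliary identity through the induction, and at each step it
produces a candidate by means of a comparison result
\cite[Prop.~3.6]{E}, and then corrects it. Both the comparison
and the correction take long computations. Can one simply write
$T$ down?

One can, as follows. Let $\cS$ be the completed symmetric algebra
of $\cF$, and $d\colon\cS\to\cM$ its differential relative to
$\cO_X$. The connection induces an operator $\nabla$ on $\cS$ and
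on $\cM$. Flatness says that the double commutator of $d$ with
$\nabla$ vanishes on $\cO_X$. So this commutator is $Cd$, for an
$\cS$-linear endomorphism $C$ of $\cM$. Then
\[
T(m)=\begin{pmatrix}1&0\end{pmatrix}
\exp\begin{pmatrix}\nabla&1\\ C&\nabla\end{pmatrix}
\begin{pmatrix}0\\ dm\end{pmatrix}
\]
is the desired extension; see Theorem~\ref{main}. The verification
treats all degrees at once, and uses only the Leibniz rule and
Euler's identity. The hypotheses and the conclusion are those of
\cite{E}. No comparison result enters. One is still needed to pass
from the theorem to jets, and we give it a short proof too; see
Proposition~\ref{compare}. We borrow the definitions of \cite{E},
and its operator $\nabla$ on $\cM$, but none of its results.

Jets of derivations were studied before \cite{E} by Gatto, by
Esteves, and by Laksov and Thorup; see \cite{LT} and the
introduction to \cite{E}. We know of no earlier proof of
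Theorem~\ref{main} in this generality other than Esteves'.

The ideas behind our proof come from differential geometry. There
$\nabla$ is the geodesic spray, and $e^\nabla$ is the formal
exponential map; see for instance \cite[Rmk.~15]{CSV}, and
\cite{LSX} for exponential maps of Lie algebroids. It is classical
that the differential of the exponential map is computed by Jacobi
fields; Gavrilov \cite{G} obtains its Taylor series in this way.
The matrix above is the Jacobi equation, written as a system of
first order. Extracting the curvature term from brackets with the
spray is standard in the theory of second-order equations; for Lie
algebroids, see Cari\~nena, Gheorghiu and Mart\'{\i}nez \cite{CGM}
and Popescu \cite{P}. Also, the identity $TD=dh$ below corresponds
to the condition that a 1-form be anchored in Yudilevich's work
\cite{Y} on the Maurer--Cartan equation, where, as here, brackets
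need not satisfy the Jacobi identity. These works deal with vector
bundles. Our contribution is to recognize Esteves' theorem as a
statement about Jacobi fields, and to give the argument in a form
that needs no bases, duals or flows, and so applies to every $\cF$.

The paper is arranged as follows. Section 2 sets up the notation
and constructs $\nabla$. Section 3 recalls flatness and compares
extended connections. Section 4 proves the theorem and deduces the
existence of the sheaves of jets. For the theorem alone, it is
enough to read Section 2, Definition~\ref{flat} and the proof of
Theorem~\ref{main}.

\section{Differentials and connections}

Throughout, we fix a topological space $X$, a map
$\cO_B\to\cO_X$ of sheaves of commutative $\QQ$-algebras on it,
an $\cO_X$-module $\cF$, and an $\cO_B$-derivation
$D\colon\cO_X\to\cF$. Tensor products are over $\cO_X$. The letter
$a$ stands for a local section of $\cO_X$, and $m,m_i$ for local
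sections of $\cF$.

\begin{construction}\label{forms}
(\emph{Formal functions and forms})
Let $\cS^n$ be the $n$-th symmetric power of $\cF$. Put $\cM^0:=0$
and $\cM^n:=\cS^{n-1}\otimes\cF$ for $n\geq1$. Then
\[
\cS:=\prod_{n\geq0}\cS^n
\quad\text{is an algebra, and}\quad
\cM:=\prod_{n\geq0}\cM^n
\quad\text{is an $\cS$-module.}
\]
All our maps on these products will be given on the homogeneous
parts, will not lower degrees, and will be extended to series term
by term. So identities between them can be checked locally, on
monomials.

Define $d\colon\cS\to\cM$ by $da:=0$ and
\[
d(m_1\cdots m_n):=\sum_{i=1}^n
m_1\cdots\widehat{m_i}\cdots m_n\otimes m_i.
\]
It is an $\cO_X$-linear derivation of degree 0. Since
$dm=1\otimes m$, we write $f\,dm$ for $f\otimes m$. Let
$\mu\colon\cM\to\cS$ be the $\cS$-linear map given by
$\mu(f\,dm):=fm$, and $N$ the derivation of $\cS$ that multiplies
$\cS^n$ by $n$. Put $\cK^n:=d(\cS^n)\subseteq\cM^n$. The formula
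for $d$ gives Euler's identity,
\begin{equation}\label{euler}
\mu d=N,\qquad\text{whence}\qquad d\mu=n\ \text{ on }\cK^n.
\end{equation}

For comparison with \cite[2.1]{E}: our $\cM$ is the
$\cR_+(\cF)$ there, the product $\omega\eta$ there is
$\mu(\omega)\eta$, and the operator $\sigma^\star$ is $d\mu$. As
$\mu$ is surjective in positive degrees, our $\cK^n$ is the
$\cK^n(\cF)$ there.
\end{construction}

\begin{definition}\label{connections}
An $\cO_B$-linear map $\gamma\colon\cF\to\cM^2=\cF\otimes\cF$ is a
\emph{$D$-connection} if $\gamma(am)=D(a)\,dm+a\gamma(m)$.

Let $T=\sum_{i\geq0}T_i\colon\cF\to\cM$ be an $\cO_B$-linear map,
where $T_i$ takes values in $\cM^{i+1}$. Define
$h^T\colon\cO_X\to\cS$ by
\[
h^T(a):=a+\sum_{j\geq1}\frac1j\,\mu T_{j-1}D(a).
\]
Equivalently, $h^T(a)$ is the only series with constant term $a$
such that
\begin{equation}\label{hasse}
Nh^T(a)=\mu TD(a).
\end{equation}
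We call $T$ an \emph{extended $D$-connection} if, for all $a$ and
$m$,
\begin{equation}\label{extended}
T_0(m)=dm\qquad\text{and}\qquad T(am)=h^T(a)\,T(m).
\end{equation}
In this case $h^T$ is called an \emph{iterated Hasse derivation}.
\end{definition}

The first condition in \eqref{extended} says that $T_0$ is the
identity of $\cF=\cM^1$. The second reads, in degree $i+1$,
\begin{equation}\label{degreewise}
T_i(am)=aT_i(m)+\sum_{j=1}^i\frac1j\,
\mu\big(T_{j-1}D(a)\big)\,T_{i-j}(m).
\end{equation}
Thus Definition~\ref{connections} agrees with
\cite[Defs.~2.3, 2.6 and 2.8]{E}.

\begin{construction}\label{spray}
(\emph{The operator $\nabla$})
Let $\gamma$ be a $D$-connection. Define $\nabla\colon\cS\to\cS$ by
\[
\nabla a:=Da,\qquad
\nabla(m_1\cdots m_n):=\sum_{i=1}^n
m_1\cdots\widehat{m_i}\cdots m_n\,\mu\gamma(m_i).
\]
The sum is symmetric in the $m_i$ and additive in each. Replacing
one $m_j$ by $am_j$ multiplies it by $a$ and adds
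$D(a)m_1\cdots m_n$, whichever $j$ is chosen. So $\nabla$ is well
defined, and the same observation shows that it is an
$\cO_B$-derivation of $\cS$.

Next, define $\nabla\colon\cM\to\cM$ by
\[
\nabla(f\,dm):=\nabla(f)\,dm+f\gamma(m).
\]
This too is well defined: the right-hand side is additive in $f$
and in $m$, and replacing either $f$ by $af$ or $m$ by $am$
multiplies it by $a$ and adds $D(a)f\,dm$. Both operators are
$\cO_B$-linear of degree 1. For local sections $f$ of $\cS$ and
$\omega$ of $\cM$, we have
\begin{equation}\label{rules}
\nabla(f\omega)=\nabla(f)\,\omega+f\,\nabla\omega,\qquad
\nabla m=\mu\gamma(m),\qquad \nabla dm=\gamma(m).
\end{equation}
\end{construction}

\section{Flat connections and changes of variables}

\begin{definition}\label{flat}
Following \cite[Defs.~3.1 and 3.4]{E}, call a $D$-connection
$\gamma$ \emph{flat} if $\gamma D$ takes values in $\cK^2$, and an
extended $D$-connection $T$ \emph{flat} if $T_iD$ takes values in
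$\cK^{i+1}$ for every $i\geq0$. Call $D$ \emph{integrable} if it has
a flat $D$-connection.
\end{definition}

The rest of this section is not used in the proof of
Theorem~\ref{main}.

\begin{definition}
A \emph{change of variables} is a map of $\cO_X$-algebras
$\phi\colon\cS\to\cS$ of the form $\id+\phi_1+\phi_2+\cdots$, with
$\phi_q$ homogeneous of degree $q$.
\end{definition}

Changes of variables form a group, the inverse of $\phi$ being
$\sum_{k\geq0}(\id-\phi)^k$. Each $\cO_X$-linear map
$\cF\to\prod_{n\geq1}\cS^n$ whose first component is the identity
extends to exactly one change of variables.

The following is the consequence of \cite[Prop.~3.6]{E} that is
needed for jets.

\begin{proposition}\label{compare}
Let $T$ and $T'$ be extended $D$-connections, with $T$ flat. Then
$h^{T'}=\phi h^T$ for some change of variables $\phi$.
\end{proposition}

\begin{proof}
Write $h:=h^T$. As $T$ is flat, \eqref{euler} gives
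$d\mu T_{j-1}D=jT_{j-1}D$ for each $j\geq1$. Hence $dh=TD$.

Let $\lambda=\sum_{i\geq0}\lambda_i$, where the
$\lambda_i\colon\cF\to\cM^{i+1}$ are $\cO_X$-linear and
$\lambda_0=d|_\cF$. Define a change of variables $\phi$ and an
$\cO_X$-linear map $\Phi\colon\cM\to\cM$ by
\[
\phi(m):=\sum_{i\geq0}\frac{\mu\lambda_i(m)}{i+1},\qquad
\Phi(f\,dm):=\phi(f)\,\lambda(m).
\]
Then $\mu\Phi d=N\phi$. Indeed, each side is a map $\theta$ that
satisfies $\theta(fg)=\phi(f)\theta(g)+\phi(g)\theta(f)$, vanishes
on $\cO_X$, and equals $\mu\lambda$ on $\cF$. So $U:=\Phi T$
satisfies
\[
U_0(m)=dm,\qquad U(am)=\phi h(a)\,U(m),\qquad
\mu UD=\mu\Phi dh=N\phi h.
\]
By \eqref{hasse}, we have $h^U=\phi h$, and thus $U$ is an extended
$D$-connection.

It remains to choose $\lambda$ so that $U=T'$. Since
$U=\lambda+\sum_{i\geq1}\Phi T_i$, the difference $U_n-\lambda_n$
depends only on $\lambda_0,\dots,\lambda_{n-1}$. Suppose that
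$n\geq 1$ and $U_i=T'_i$ for all $i<n$. Then $T'_n-U_n$ is
$\cO_X$-linear, by \eqref{degreewise}. Adding it to $\lambda_n$, we
achieve $U_n=T'_n$ without changing the earlier $U_i$. Doing this
for $n=1,2,\dots$ yields $U=T'$.
\end{proof}

\section{Jacobi fields and jets}

\begin{theorem}[{Esteves \cite[Thm.~4.1]{E}}]\label{main}
Let $\cO_B\to\cO_X$ be a map of sheaves of commutative
$\QQ$-algebras on a topological space, $\cF$ any $\cO_X$-module,
and $D\colon\cO_X\to\cF$ an $\cO_B$-derivation. For each flat
$D$-connection $\gamma$ there is a flat extended $D$-connection $T$
with $T_1=\gamma$.
\end{theorem}

\begin{proof}
Let $\nabla$ be as in Construction~\ref{spray}. If
$\theta\colon\cS\to\cM$ is a derivation, then so is
$\theta\nabla-\nabla\theta$, because the cross terms
$\nabla(f)\theta(g)+\nabla(g)\theta(f)$ occur in both
$\theta\nabla(fg)$ and $\nabla\theta(fg)$. Thus
\[
\delta:=d\nabla-\nabla d\qquad\text{and}\qquad
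\rho:=\delta\nabla-\nabla\delta
\]
are derivations $\cS\to\cM$, of degrees 1 and 2. Since $da=0$, we
have $\delta a=dDa$. Hence, by \eqref{rules},
\[
\rho a=\delta Da-\nabla dDa=d\nabla Da-2\nabla dDa
=(d\mu-2)\,\gamma Da.
\]
This is zero by \eqref{euler}, because $\gamma$ is flat. So $\rho$
is $\cO_X$-linear, and $C(f\,dm):=f\rho(m)$ defines an $\cS$-linear
map $C\colon\cM\to\cM$ of degree 2. The derivations $\rho$ and $Cd$
agree on $\cO_X$ and on $\cF$, so $\rho=Cd$.

Now let $\cE:=\cM\oplus\cM$, graded by
$\cE^n:=\cM^n\oplus\cM^{n+1}$ for $n\geq0$. Define an
$\cO_B$-linear operator of degree 1 on $\cE$ by
\[
L(u,v):=(\nabla u+v,\ \nabla v+Cu).
\]
For local sections $f$ of $\cS$ and $w$ of $\cE$, we have
\begin{equation}\label{infinitesimal}
L(fw)=\nabla(f)\,w+f\,Lw,\qquad
L(df,\delta f)=(d\nabla f,\delta\nabla f).
\end{equation}
The first identity follows from \eqref{rules} and the
$\cS$-linearity of $C$. The second restates the definitions of
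$\delta$ and of $\rho=Cd$.

As $\nabla$ and $L$ raise degrees, the series
$e^\nabla:=\sum\nabla^n/n!$ and $e^L:=\sum L^n/n!$ make sense.
Iterating \eqref{infinitesimal} gives
$L^n(fw)=\sum_k\binom nk\nabla^k(f)L^{n-k}w$ and
$L^n(df,\delta f)=(d\nabla^nf,\delta\nabla^nf)$. Therefore
\begin{equation}\label{finite}
e^L(fw)=e^\nabla(f)\,e^Lw,\qquad
e^L(df,\delta f)=(de^\nabla f,\delta e^\nabla f).
\end{equation}

Let $p\colon\cE\to\cM$ be the first projection, and put
\[
h(a):=e^\nabla a,\qquad T(m):=p\,e^L(0,dm).
\]
Then $T$ is $\cO_B$-linear, and $T_i(m)=pL^{i+1}(0,dm)/(i+1)!$.
From $L(0,dm)=(dm,\gamma m)$ and $pL(dm,\gamma m)=2\gamma m$ we get
$T_0(m)=dm$ and $T_1=\gamma$. Finally, take $f=a$ and $w=(0,dm)$ in
\eqref{finite}, and apply $p$. Since $(da,\delta a)=(0,dDa)$, we
obtain
\[
T(am)=h(a)\,T(m),\qquad TD(a)=dh(a).
\]
The second equation gives $\mu TD=Nh$, so $h=h^T$ by \eqref{hasse}.
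The first equation now says that $T$ is an extended $D$-connection,
and the second that it is flat.
\end{proof}

\begin{example}
One more application of $L$ gives
\[
T_2(m)=\tfrac12\nabla\gamma(m)+\tfrac16\rho(m).
\]
The first summand is what plain iteration of $\gamma$ yields, as in
\cite[2.5]{E}. To see that the second is needed, let $X$ be a point,
$\cO_B=\QQ$ and $\cO_X=\QQ[x]$. Let $\cF$ be free on $e_1,e_2$, and
$Dx=e_1+xe_2$. Thus $D$ is given by the noncommuting vector fields
$\partial_x$ and $x\partial_x$. Let $\gamma$ be the $D$-connection
with $\gamma(e_1)=-e_1\,de_2$ and $\gamma(e_2)=0$. It is flat,
because
\[
\gamma Da=\tfrac12\,d\big(a''(Dx)^2+a'xe_2^2\big).
\]
But $\nabla\gamma Dx=(e_1+xe_2)e_2\,de_2$ is not in $\cK^3$, by
\eqref{euler}. On the other hand, $\rho(e_2)=0$ and
$\rho(e_1)=e_2^2\,de_1-e_1e_2\,de_2$, so that
$T_2Dx=\frac16\,d(e_1e_2^2+xe_2^3)$.
\end{example}

\begin{corollary}[{Esteves \cite[Cor.~4.3]{E}}]\label{equivalence}
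Suppose $D$ is integrable, and let $h$ and $h'$ be iterated Hasse
derivations. Then both are maps of $\cO_B$-algebras, and $h'=\phi h$
for some change of variables $\phi$. If zero is the only
$\cO_X$-linear map $\nu\colon\cF\to\cS$ with $\nu D=0$, then this
change of variables is unique.
\end{corollary}

\begin{proof}
Let $T$ be the flat extended $D$-connection constructed above. Then
$h^T=e^\nabla|_{\cO_X}$ is a map of $\cO_B$-algebras, since $\nabla$
is an $\cO_B$-derivation. By Proposition~\ref{compare}, both $h$ and
$h'$ lie in the orbit of $h^T$ under the group of changes of
variables. This proves the first two assertions.

For uniqueness, suppose a change of variables $\psi\neq\id$
satisfies $\psi h=h$. Let $q\geq1$ be least such that
$\psi_q|_\cF\neq0$. Since $\psi$ is a map of $\cO_X$-algebras,
$\psi_1,\dots,\psi_{q-1}$ vanish on all of $\cS$, and $\psi_{q+1}$
vanishes on $\cO_X$. As $h(a)=a+Da+\cdots$, the part of degree $q+1$
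of $\psi h(a)=h(a)$ reads $\psi_q(Da)=0$. This contradicts the
hypothesis, for $\nu=\psi_q|_\cF$.
\end{proof}

\begin{construction}
(\emph{Patching})
We conclude as in \cite[4.4]{E}. Suppose $X$ is covered by open sets
$V_i$ on which $D$ is integrable, and that the last hypothesis of
Corollary~\ref{equivalence} holds on every open subset of $X$. Pick
an iterated Hasse derivation $h^i$ on each $V_i$. On $V_i\cap V_j$
there is exactly one change of variables $\phi^{ij}$ with
$h^i=\phi^{ij}h^j$, and uniqueness forces
$\phi^{ij}\phi^{jk}=\phi^{ik}$ on triple intersections. So the
$\cS|_{V_i}$ glue to an $\cO_X$-algebra $\cJ$, and the $h^i$ to a map
of $\cO_B$-algebras $\cO_X\to\cJ$. Merging two sets of choices shows
that the result does not depend on them, up to canonical
isomorphism.

A change of variables preserves each ideal $\prod_{n>q}\cS^n$, and
induces the identity on the successive quotients. Hence the
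truncations of the $\cS|_{V_i}$ in order $q$ glue to a quotient
algebra $\cJ^q$ of $\cJ$. We have $\cJ^0=\cO_X$ and, for $q\geq1$,
exact sequences
\[
0\to\cS^q\to\cJ^q\to\cJ^{q-1}\to0.
\]
The $\cJ^q$ are Esteves' sheaves of $q$-jets of $D$.
\end{construction}

\end{document}
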